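\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Hol}{\mathcal O}
\newcommand{\Cont}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Mayer-Vietoris axiom and the Oka-Grauert property]{The Mayer-Vietoris axiom on the Stein site\\ and the Oka-Grauert property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Oka-Grauert property of a complex manifold $X$ requires the inclusion $\Hol(S,X)\hookrightarrow\Cont(S,X)$ to be a weak equivalence whenever $S$ is Stein. L\'arusson showed that it is equivalent to finite excision, a homotopy limit condition on all finite Stein covers. We show that covers by two sets suffice, and that only surjectivity on path components is needed: $X$ has the Oka-Grauert property if and only if the presheaf of sets $\pi_0\Hol(\cdot,X)$ satisfies Brown's Mayer-Vietoris axiom. It follows that if the inclusion is bijective on path components for all Stein $S$, then it is a weak equivalence for all Stein $S$. Neither injectivity nor surjectivity is enough by itself, and it is not enough to test the axiom on bounded strictly pseudoconvex domains.
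\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to reduce the Oka-Grauert property, which involves all the homotopy groups of all spaces of maps from Stein manifolds, to a statement about gluing two holomorphic maps.

A complex manifold $X$ has the \emph{Oka-Grauert property}, or is \emph{weakly Oka}, if for each Stein manifold $S$ the space $\Hol(S,X)$ of holomorphic maps includes into the space $\Cont(S,X)$ of continuous maps by a weak equivalence. Both spaces have the compact-open topology. Extending the work of Oka and Grauert, Gromov proved this for manifolds with a dominating spray \cite{Gr}. L\'arusson found a characterization that mentions only holomorphic maps \cite[Thm.~2.1]{L1}. It is \emph{finite excision}: for every finite cover of a Stein manifold $S$ by Stein open sets, $\Hol(S,X)$ is the homotopy limit of the mapping spaces of the intersections. He later showed that the property is also equivalent to $X$ representing a stack on the simplicial Stein site \cite[Thm.~9]{L2}.

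Most subsequent work concerns the stronger Oka property, which includes approximation and interpolation. Forstneri\v c derived it, with parameters, from Runge approximation of individual maps on convex sets \cite{F1,F2}. Further characterizations are due to Kusakabe \cite{K} and to An, Du, Guo, Wang, and Xie \cite{A}. Studer gave an abstract sufficient condition for an Oka principle, based on gluing over Cartan pairs with parameters and approximation \cite{St}. These results do not characterize the Oka-Grauert property, which holds for the disc, for example, where Runge approximation fails. Without approximation, one cannot construct a map on $S$ as a limit of maps on larger and larger compact subsets. Nor is it clear that a condition on individual maps should have any bearing on continuous families.

\smallskip
Our main result is Theorem \ref{main}. It says that the following condition is equivalent to the Oka-Grauert property. Suppose a Stein manifold $S$ is the union of two Stein open sets $U$ and $V$, and holomorphic maps $f:U\to X$ and $g:V\to X$ can be joined by a path in $\Hol(U\cap V,X)$. Then $f$ and $g$ can be deformed through holomorphic maps until they agree on $U\cap V$. This is the Mayer-Vietoris axiom of Brown's representability theorem \cite{B}, applied to $\pi_0\Hol(\cdot,X)$. We need it only when $U$ and $V$ are the preimages of two half-planes under a holomorphic function.

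Two consequences also appear to be new. First, two-set excision implies finite excision. The obvious induction on the number of sets is not available, since partial unions of a Stein cover need not be Stein (compare \cite[\S4]{L1}). Second, if $\pi_0\Hol(S,X)\to\pi_0\Cont(S,X)$ is bijective for every Stein $S$, then all the higher homotopy groups agree as well. This is an analogue, with no approximation or interpolation in the hypothesis, of Forstneri\v c's theorem that the nonparametric Oka property implies the parametric one \cite{F2}.

The proof has two parts. In Section 3 we show that a continuous family of holomorphic maps from a Stein manifold to an arbitrary complex manifold, parametrized by a compact subset of Euclidean space, factors through a single Stein manifold. Over compact subsets of the source, results of this kind are due to Forstneri\v c and Wold \cite{FW}. To treat the whole source, we adapt the lacunary series used by Levenberg, Martin, and Poletsky \cite{LMP} and by Edlund \cite{E} to construct complete pluripolar graphs. In Section 4 we deform continuous families into holomorphic ones by finitely many applications of the Mayer-Vietoris axiom. This is done by induction on the number of real directions in which the source is unbounded. The induction starts with the bump method of Grauert and of Henkin and Leiterer \cite{HL}.

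Section 5 extends the conclusion to singular sources and gives examples showing that several further weakenings of the hypothesis are impossible. Our proof uses auxiliary Stein manifolds of high dimension, and we make no claim about the problem in which the dimension of the source is bounded.

Manifolds are second countable and of pure dimension; they may be disconnected. We abbreviate \emph{plurisubharmonic} to \emph{psh}. We write $f\simeq g$ if $f$ and $g$ are homotopic, and $f\sim g$ if they are homotopic through holomorphic maps.

\section{The Oka-Grauert property is equivalent to the Mayer-Vietoris axiom}

A \emph{Stein triad} $(S;U,V)$ consists of a Stein manifold $S$ and Stein open subsets $U$ and $V$ with $S=U\cup V$. We call it a \emph{cut} if
\[ U=\{\Re\varphi<1\},\qquad V=\{\Re\varphi>-1\} \]
for some $\varphi\in\Hol(S)$. A complex manifold $X$ satisfies \emph{two-set excision} if, for every Stein triad, $\Hol(S,X)$ is the homotopy pullback of
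\[ \Hol(U,X)\longrightarrow\Hol(U\cap V,X)\longleftarrow\Hol(V,X). \]
It satisfies the \emph{Mayer-Vietoris axiom} for $(S;U,V)$ if the map of sets
\[ \pi_0\Hol(S,X)\longrightarrow\pi_0\Hol(U,X)\times_{\pi_0\Hol(U\cap V,X)}\pi_0\Hol(V,X) \]
is surjective. In other words, given $f\in\Hol(U,X)$ and $g\in\Hol(V,X)$ with $f\sim g$ on $U\cap V$, there is $h\in\Hol(S,X)$ with $h\sim f$ on $U$ and $h\sim g$ on $V$. No compatibility between the three homotopies is required.

\begin{theorem}\label{main}
The following are equivalent for a complex manifold $X$.
\begin{enumerate}
\item $X$ has the Oka-Grauert property.
\item $X$ satisfies finite excision.
\item $X$ satisfies two-set excision.
\item The map $\pi_0\Hol(S,X)\to\pi_0\Cont(S,X)$ is bijective for every Stein manifold $S$.
\item $X$ satisfies the Mayer-Vietoris axiom for all Stein triads.
\item $X$ satisfies the Mayer-Vietoris axiom for all cuts.
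\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is part of \cite[Thm.~2.1]{L1}. The implications (2)$\Rightarrow$(3), (1)$\Rightarrow$(4), and (5)$\Rightarrow$(6) are trivial. A point of the standard homotopy pullback consists of maps $f$ and $g$ as above and a path between their restrictions, so (3)$\Rightarrow$(5).

Assume (4), and let $H_t$ be a homotopy from $f$ to $g$ on $U\cap V$. Take a continuous function $\theta:S\to[0,1]$ that equals $0$ near $S\setminus V$ and $1$ near $S\setminus U$. Let $\Phi:S\to X$ equal $f$ on $S\setminus V$, $g$ on $S\setminus U$, and $H_{\theta(s)}(s)$ at $s\in U\cap V$. Then $\Phi$ is continuous, $\Phi\simeq f$ on $U$, and $\Phi\simeq g$ on $V$. Surjectivity in (4) gives a holomorphic map $h\simeq\Phi$. Injectivity for $U$ and $V$ gives $h\sim f$ on $U$ and $h\sim g$ on $V$. Thus (4)$\Rightarrow$(5).

Finally, assume (6), and let $S$ be a closed submanifold of $\C^N$. Apply Theorem \ref{induction} below with $u=0$, $c=1$, and the $2N$ functions $s_1,\dots,s_N,is_1,\dots,is_N$. It says that every map of a closed ball into $\Cont(S,X)$ that takes the boundary sphere into $\Hol(S,X)$ can be deformed through such maps into $\Hol(S,X)$. This is (1).
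\end{proof}

Since $\varphi$ can be made the first component of an embedding, (6) concerns only closed submanifolds of Euclidean spaces and their intersections with the half-spaces $\Re z_1<1$ and $\Re z_1>-1$. By \cite[Thm.~9]{L2}, this condition on sets of path components already implies that $X$ represents a stack.

The theorem is not a formal statement about presheaves. The presheaf of spaces $S\mapsto(S^1)^{\pi_0S}$ takes path connected values, so it satisfies the Mayer-Vietoris axiom. It fails excision for the cover of $\C^*$ by two slit planes, where the homotopy pullback is the free loop space of the circle. We also note that Brown's theorem itself fails for unbased spaces \cite{He}.

\section{Stein thickenings of families of holomorphic maps}

The goal of this section is Theorem \ref{thick}, which holds for all target manifolds. One might hope to prove it by taking a small Stein neighbourhood of the graph of a family, but there need not be one. For example, a Stein neighbourhood of $[0,1]\times\C$ in $\C^2$ contains $\{z\}\times\C$ for all $z$ near $[0,1]$, because minus the logarithm of its Hartogs radius is subharmonic in $z$ and equals $-\infty$ on $[0,1]$. We shall remove this obstruction by adding one more coordinate.

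We use the basic theory of Stein manifolds freely \cite{F3,Ho}. In a Stein manifold, sublevel sets of continuous psh functions are Stein, and psh hulls agree with holomorphic hulls. Given a holomorphically convex compact set and a compact set disjoint from it, there is a smooth strictly psh function that is negative on the first and positive on the second. A manifold with a continuous strictly psh exhaustion is Stein \cite{N}. Finally, a closed Stein subvariety of a complex manifold has a Stein neighbourhood \cite{Si}.

Let $S$ be a closed complex submanifold of $\C^N$ and let $T$ be a closed analytic subset of $S$. (The case $T\ne S$ is needed only in Section 5.) Put $\rho(s)=|s|^2$, and let $\iota:\C^N\to\R^{2N}$ be the usual identification. Let $Q$ be a compact subset of $\R^k\times[0,\infty)$, with points $(p,r)$, and let
\[ Y=Q\times T,\qquad Y_j=Y\cap\{\rho\le j\}. \]
A continuous map from $Y$, or from an open subset of $Y$, to a complex manifold is \emph{admissible} if it is holomorphic in $s\in T$ whenever $r=0$. The basic example is the proper embedding
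\[ \eps:Y\to\R^m\times S\subset\C^m\times S,\qquad \eps(p,r,s)=\big((p,r,r\iota(s)),s\big), \]
where $m=k+1+2N$. Each fibre of $\eps(Y)$ over $\R^m$ is empty, a point, or all of $T$.

A \emph{thickening} of $Y$ is a complex manifold $Z$ with an admissible map $e:Y\to Z$ and a holomorphic map $q:Z\to\C^m\times S$ such that $q\circ e=\eps$. Then $e$ is a closed embedding. A morphism of thickenings is a holomorphic map commuting with $e$ and $q$. Functions on $S$ or on $\C^m\times S$, such as $\rho$ and holomorphic polynomials on $\C^m\times\C^N$, will be pulled back to $Z$ and $Y$ without change of notation. We call $Z$ a \emph{Stein thickening} if it is Stein and carries a continuous psh function $\sigma\ge1$, equal to $1$ on $e(Y)$, such that $\sigma+\rho$ is an exhaustion of $Z$.

Fix an admissible map $f:Y\to X$ and put
\[ M=\C^m\times S\times X,\qquad\gamma=(\eps,f):Y\to M,\qquad\Gamma_j=\gamma(Y_j). \]
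The second part of the following lemma is a variant of the results of \cite{FW}. We include a proof.

\begin{lemma}\label{compact}
{\rm(1)} Every admissible function on a neighbourhood of $Y_j$ in $Y$ is a uniform limit of polynomials on $Y_j$.

{\rm(2)} The set $\Gamma_j$ has a Stein neighbourhood in $M$ in which it is holomorphically convex.
\end{lemma}

\begin{proof}
(1) On the fibre of $\eps(Y_j)$ over $y\in\R^m$, the function can be approximated to within a given $\eta>0$ by a polynomial in $s$, by the Oka-Weil theorem and Cartan's extension theorem. By compactness, the same polynomial works on nearby fibres. Combine finitely many such polynomials using a partition of unity in $y$, and approximate the members of the partition by polynomials in $y$.

(2) Write $\Gamma=\Gamma_j$, and denote by $\Gamma^y\subset S\times X$ its fibre over $y\in\R^m$. Then $\Gamma^y=A\cap\{\rho\le j\}$, where $A$ is empty, a point, or the graph of a holomorphic map $T\to X$. Thus $\Gamma^y$ has a Stein neighbourhood by Siu's theorem. Since $A$ is a closed subvariety, $\Gamma^y$ is holomorphically convex in \emph{every} Stein neighbourhood.

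By compactness, there are finitely many open sets $U_\alpha\subset\R^m$ covering the projection of $\Gamma$, and Stein open sets $V_\alpha\subset S\times X$, such that $\Gamma^y\subset V_\alpha$ for $y\in\overline U_\alpha$. Choose a relatively compact open neighbourhood $O$ of $\Gamma$ so small that for every $(y,x)\in\overline O$, we have $\Re y\in\bigcup U_\alpha$, and $x\in V_\alpha$ whenever $\Re y\in\overline U_\alpha$.

Let $C\subset\overline O\setminus\Gamma$ be compact. For $y\in U_\alpha$, there is a smooth strictly psh function on $V_\alpha$ that is negative on $\Gamma^y$ and positive on the fibre $C^y$. It has the same signs on the fibres over real points near $y$. A partition of unity on $\R^m$ combines finitely many of these functions into a smooth function $\sum\theta_i(\Re y)\psi_i(x)$ near $\overline O$. This is strictly psh in $x$, negative on $\Gamma$, and positive on $C\cap\{\Im y=0\}$. Adding a large multiple of $|\Im y|^2$, we get a strictly psh function $\psi_C$ near $\overline O$ that is negative on $\Gamma$ and positive on $C$.

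The neighbourhood $W=O\cap\{\psi_{\partial O}<0\}$ of $\Gamma$ is Stein. Letting $C$ run through the points of $W\setminus\Gamma$, we see that $\Gamma$ is its own psh hull in $W$.
\end{proof}

For a function $h$ on $Y$, put $\Gamma_j[h]=(\gamma,h)(Y_j)\subset M\times\C$. We denote the coordinate on the last factor by $w$.

\begin{lemma}\label{perturb}
Let $W$ be a Stein neighbourhood of $\Gamma_j$ in which $\Gamma_j$ is holomorphically convex. Let $P$ be a polynomial, let $\eta>0$, and let $C\subset E$ be compact subsets of $W\times\C$ with $C\cap\Gamma_j[P]=\varnothing$. Then there are a polynomial $P'$ with $|P'-P|<\eta$ on $Y_j$ and a continuous psh function $v$ on $W\times\C$ such that
\[ v\le0\text{ on }E,\qquad v\ge-1\text{ on }C,\qquad v<-10\text{ on }\Gamma_j[P']. \]
\end{lemma}

\begin{proof}
The projection of $C\cap\{w=P\}$ to $W$ is compact and misses $\Gamma_j$. Cover it by sets $\{|g_i|>2\}$, $i=1,\dots,l$, where $g_i\in\Hol(W)$ and $|g_i|<1$ on $\Gamma_j$. Then $C$ is the union of the compact sets
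\[ C_0=C\setminus\bigcup_{i=1}^l\{|g_i|>2\},\qquad C_i=C\cap\{|g_i|\ge2\}\quad(1\le i\le l). \]
We successively choose $H_0,\dots,H_l\in\Hol(W)$ with $w\ne H_i$ on $C_i$, starting with $H_0=P$. Once $H_i$ is chosen, take $\nu_i>0$ so small that
\[ v_i=\max\big(-11,\ \nu_i\log|w-H_i|-\tfrac12\big) \]
is at most $0$ on $E$ and at least $-1$ on $C_i$. There is $\delta_i\in(0,\eta)$ such that $v_i<-10$ wherever $|w-H_i|<\delta_i$. If $i<l$, put $H_{i+1}=H_i+g_{i+1}^n$. For large $n$, we have $w\ne H_{i+1}$ on $C_{i+1}$, and $|H_{i+1}-H_{i'}|<\delta_{i'}$ on $\Gamma_j$ for all $i'\le i$, since $H_i$ satisfies these strict inequalities.

By Lemma \ref{compact}(1), there is a polynomial $P'$ so close to $H_l$ on $\Gamma_j$ that $|P'-H_i|<\delta_i$ there for all $i$. Take $v=\max v_i$.
\end{proof}

\begin{theorem}\label{thick}
{\rm(1)} For every admissible map $f$ from $Y$ to a complex manifold $X$, there are a Stein thickening $Z$ of $Y$ and a holomorphic map $F:Z\to X$ with $F\circ e=f$.

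{\rm(2)} Every thickening of $Y$ receives a morphism from a Stein thickening.
\end{theorem}

\begin{proof}
(1) For $j\ge0$, let $W_j$ be a Stein neighbourhood of $\Gamma_{j+2}$ as in Lemma \ref{compact}(2). Put $P_{-1}=0$ and $O_{-1}=\varnothing$. For $j\ge0$, we construct a polynomial $P_j$, an open set $O_j\Subset(W_j\cap W_{j+1})\times\C$, and a continuous psh function $v_j$ on $W_j\times\C$ such that
\begin{itemize}
\item[(i)] $O_j\cap\{\rho\le j+1\}\subset O_{j-1}\cap\{v_{j-1}<-10\}$ if $j\ge1$;
\item[(ii)] $v_j\le0$ on $E_j=\overline O_{j-1}\cup\overline O_j$, and $v_j\ge-1$ on $E_j\setminus O_j$;
\item[(iii)] $\Gamma_{j+2}[P_j]\subset O_j\cap\{v_j<-10\}$.
\end{itemize}
By (iii) for $j-1$, a sufficiently small neighbourhood $O_j$ of $\Gamma_{j+2}[P_{j-1}]$ satisfies (i). Lemma \ref{perturb}, with $E=E_j$ and $C=E_j\setminus O_j$, then gives $v_j$ and $P_j$, with $P_j$ as close to $P_{j-1}$ on $Y_{j+2}$ as we wish. Condition (iii) is stable under small uniform perturbations of $P_j$ on $Y_{j+2}$. We can therefore arrange that $P_j$ converges locally uniformly on $Y$ to an admissible function $h$, and that (iii) holds for every $j$ with $h$ in place of $P_j$. Let $e=(\gamma,h)$.

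Put $\lambda_j=v_j+4(\rho-j)+1$. Then
\begin{align*}
\lambda_j&\ge0&&\text{on }(E_j\setminus O_j)\cap\{\rho\ge j\},\tag{a}\\
\lambda_j&<-1&&\text{on }E_j\cap\{\rho\le j-\tfrac34\},\tag{b}\\
\lambda_j&<-1&&\text{on }\{v_j<-10,\ \rho\le j+2\}.\tag{c}
\end{align*}
Define $Z=\bigcup_{j\ge0}Z_j\subset M\times\C$, where
\[ Z_j=O_j\cap\{j\le\rho\le j+1,\ \lambda_j<0,\ \lambda_{j+1}<0\}, \]
and let $\lambda=\max(-1,\lambda_j,\lambda_{j+1})$ on $Z_j$.

We check that these pieces fit together along $\rho=j$ for $j\ge1$. By (a), a point of $Z$ with $\rho=j$ lies in the open set $O_j\cap\{|\rho-j|<\frac14\}$. By (i), this set is contained in $O_{j-1}$. On it, $\lambda_{j-1}<-1$ by (i) and (c), and $\lambda_{j+1}<-1$ by (b). So within this set, $Z$ is defined by the single inequality $\lambda_j<0$, and $\lambda=\max(-1,\lambda_j)$. Hence $Z$ is open, and $\lambda$ is a well-defined, continuous, negative psh function on $Z$.

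By (iii) and (c), $e(Y)\subset Z$ and $\lambda=-1$ on $e(Y)$. By (a), for $0<\delta\le1$,
\[ Z_j\cap\{\lambda\le-\delta\}=\overline O_j\cap\{j\le\rho\le j+1,\ \lambda_j\le-\delta,\ \lambda_{j+1}\le-\delta\}, \]
which is compact. Thus $\sigma=-1/\lambda\geq 1$ is psh, equals $1$ on $e(Y)$, and $\sigma+\rho$ is an exhaustion of $Z$.

It remains to show that $Z$ is Stein. Take smooth strictly psh functions $\psi_j$ on $W_j\times\C$ and a smooth partition of unity $(\theta_j)$ on $[0,\infty)$ with $\theta_j$ supported in $(j-1,j+1)$. Points of $Z$ with $|\rho-j|<1$ lie in the compact subset $E_j$ of $W_j\times\C$. So $\psi=\sum\theta_j(\rho)\psi_j$ is smooth on $Z$. On each $Z_j$, the function $\psi$ and its Levi form are bounded, and the Levi form is uniformly positive along the fibres of the projection to $S$. Since $\rho$ is strictly psh on $S$, a sufficiently rapidly increasing convex function $\chi$ makes $\psi+\chi(\rho)$ strictly psh and at least $\rho$. Then $\sigma+\psi+\chi(\rho)$ is a continuous strictly psh exhaustion of $Z$. We take $q$ and $F$ to be the projections to $\C^m\times S$ and $X$.

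(2) Let $(Z',e',q')$ be a thickening. Applying the construction above to $e':Y\to Z'$ gives a Stein thickening $Z$ that is open in $\C^m\times S\times Z'\times\C$. The points $(y,s,z,w)\in Z$ with $(y,s)=q'(z)$ form a closed submanifold containing $e(Y)$. It is again a Stein thickening, and its projection to $Z'$ is a morphism.
\end{proof}

An open neighbourhood of $e(Y)$ in a thickening is itself a thickening. Part (2) will therefore serve as a substitute for a basis of Stein neighbourhoods of $e(Y)$.

\section{From the Mayer-Vietoris axiom to higher homotopy groups}

Let $T\subset S\subset\C^N$ be as in Section 3, and let $\B$ be the closed unit ball in $\R^k$, $k\ge0$. By a \emph{cell} on $T$ we mean a continuous map of pairs
\[ \alpha:(\B,\partial\B)\to(\Cont(T,X),\Hol(T,X)). \]
It is \emph{compressible} on an open set $T'\subset T$ if its restriction to $T'$ is homotopic, as a map of pairs, to a map into $\Hol(T',X)$. The inclusion $\Hol(T,X)\hookrightarrow\Cont(T,X)$ is a weak equivalence if and only if all cells are compressible on $T$. For $k=0$, compressibility says that a continuous map is homotopic on $T'$ to a holomorphic map. For $k=1$, it implies that $\alpha(-1)\sim\alpha(1)$ on $T'$.

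Fix a cell $\alpha$. After a radial deformation, we may assume that $\alpha(p)$ is holomorphic for $|p|\ge\frac14$. Consider the polynomial $\mu=1-p_1^2-\dots-p_k^2-r$, and put
\[ Q=\{(p,r)\in\R^{k+1}:r\ge0,\ \mu\ge0\},\qquad\Lambda=Q\cap\{\mu=0\}. \]
We call $\B\times\{0\}$ the \emph{base} of $Q$ and $\Lambda$ its \emph{lid}. Define
\[ \Phi:Y=Q\times T\to X,\qquad\Phi(p,r,s)=\alpha(p)(s). \]
Then $\Phi$ is admissible on the part of $Y$ where $\mu\le\frac9{10}$. The Mayer-Vietoris axiom does not prescribe the homotopy class of a glued map. The lid will make up for this, because $\Lambda\times T$ is a deformation retract of $Y$ on which $\Phi$ is already admissible.

\begin{lemma}\label{lid}
Suppose an admissible map $F:Q\times T'\to X$ is homotopic to $\Phi$ on $\Lambda\times T'$ through admissible maps. Then $\alpha$ is compressible on $T'$.
\end{lemma}

\begin{proof}
By hypothesis, $\alpha$ is homotopic as a cell on $T'$ to $p\mapsto F(p,1-|p|^2,\cdot)$. The cells $p\mapsto F(p,t(1-|p|^2),\cdot)$, $0\le t\le1$, join the latter to a map into $\Hol(T',X)$.
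\end{proof}

\begin{lemma}\label{extend}
There are an open set $\Omega$ in some $\C^d$, a holomorphic map $G:\Omega\to X$, and an admissible map $\xi:Y\to\C^d$ such that where $\mu\le\frac45$, the map $\xi$ takes values in $\Omega$ and $G\circ\xi=\Phi$.

Consequently, there are a thickening $Z$ of $Y$, a continuous map $\Psi:Z\to X$, and a holomorphic map $G:Z\cap\{\Re\mu<\frac45\}\to X$ such that $\Psi\circ e=\Phi$, and $G\circ e=\Phi$ where defined.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thick}(1) to $\Phi$, with $Q\cap\{\mu\le\frac9{10}\}$ in place of $Q$. Embed the resulting Stein manifold in $\C^d$, where it is a holomorphic retract of a neighbourhood $\Omega$. This gives $G$, and $\xi$ on $\{\mu\le\frac9{10}\}$. Multiply $\xi$ by a continuous function of $\mu$ that equals $1$ for $\mu\le\frac45$ and $0$ for $\mu\ge\frac9{10}$, and extend it by zero.

For the second statement, let $Z$ be the set of $(y,s,\zeta)\in\C^m\times S\times\C^d$ with $\zeta\in\Omega$ or $\Re\mu>\frac45$. Let $e=(\eps,\xi)$, and use the map $G(\zeta)$. Since $X$ is an absolute neighbourhood retract, $\Psi$ exists after $Z$ is replaced by a neighbourhood of $e(Y)$.
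\end{proof}

The next theorem completes the proof of Theorem \ref{main}. In it, $T=S$.

\begin{theorem}\label{induction}
Suppose $X$ satisfies the Mayer-Vietoris axiom for all cuts. Let $S$ be a Stein manifold, $u\ge0$ a continuous psh function on $S$, and $\varphi_1,\dots,\varphi_n\in\Hol(S)$, $n\ge0$. If
\[ u+|\Re\varphi_1|+\dots+|\Re\varphi_n| \]
is an exhaustion of $S$, then every cell on $S$ is compressible on $S'=\{u<c\}$ for every $c\in\R$.
\end{theorem}

\begin{proof}
We use induction on $n$, for all $S$ and $k$ at once. Embed $S$ in $\C^N$, fix a cell $\alpha$, and keep the notation above.

\smallskip
\emph{The case $n=0$.} Here $S'$ is relatively compact. Choose a regular value $R$ of $\rho$ on $S$ with $\rho<R-1$ on $\overline{S'}$. Let $K=S\cap\{\rho\le R\}$ and $L=\eps(\Lambda\times\overline{S'})$. Call a holomorphic map $f$ from a neighbourhood of $L$ in $\C^m\times S$ to $X$ \emph{good} if $f\circ\eps$ is homotopic to $\Phi$ on $\Lambda\times S'$ through admissible maps. By Lemma \ref{lid}, it suffices to find a good map whose domain contains $\eps(Q\times S')$.

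Take $\Omega$, $G$, and $\xi$ from Lemma \ref{extend}. By Lemma \ref{compact}(1), there is a polynomial map $P$ so close to $\xi$ on $\Lambda\times K$ that the segments joining their values lie in $\Omega$. Then $G\circ P$ is a good map defined near $\eps(\Lambda\times K)$. We shall enlarge its domain.

Write points of $\C^m$ as $(p,w)\in\C^k\times\C^{1+2N}$. Put $\kappa(p,s)=(1-|\Re p|^2)(1,\iota(s))$, and let $\beta\ge0$ be a smooth convex function on $\R^k$ with zero set $\B$. For $a,b>0$, consider the exhaustion
\[ \tau_a=\rho+a|w-\kappa|^2+b\big(|\Im p|^2+\beta(\Re p)\big) \]
of $\C^m\times S$. As $a,b\to\infty$, the compact sets $\{\tau_a\le R\}$ decrease to $\eps(\Lambda\times K)$. Choose $a_0$ and $b$ so that $G\circ P$ is defined on $\{\tau_{a_0}\le R\}$. Choose $a_1\in(0,a_0)$ with $a_1(1+R)<1$; then $\tau_{a_1}<R$ on $\eps(Q\times S')$. For fixed $p$, the function $\tau_a$ is the restriction of a strictly convex function of $(w,s)$. So after increasing $b$, which only shrinks the sublevel sets, we may assume that $\tau_a$ is strictly psh near $\{\tau_{a_1}\le R\}$ for all $a\in[a_1,a_0]$. At a critical point of $\tau_a$ we find successively that $w=\kappa$, that $p\in\B$, and that $d\rho=0$ and $\tau_a=\rho$. Hence $R$ is a regular value of $\tau_a$.

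Let $D_a=\{\tau_a<R\}$. All these sets contain $L$. We have a good map on $D_{a_0}$ and want one on $D_{a_1}$. By compactness, it suffices to show that each $a\in[a_1,a_0]$ has a neighbourhood $I$ in $[a_1,a_0]$ such that for $a''<a'$ in $I$, a good map on $D_{a'}$ yields a good map on $D_{a''}$.

Fix a Stein neighbourhood $D^+=\{\tau_a<R+\eta\}$ of $\overline D_a$ on which $\tau_a$ is strictly psh. Let $x\in\partial D_a$. Using the Levi polynomial as a coordinate, we find a coordinate ball $B$ about $x$, disjoint from $L$, such that $\tau_a$ has positive definite real Hessian on $\overline B$. Adding to $\tau_a$ a small bump function at $x$ shows that $x$ is outside the psh hull of $\overline D_a\setminus B$ in $D^+$. Hence there is $g\in\Hol(D^+)$ with $\Re g(x)>1$ and $\Re g<-1$ on $\overline D_a\setminus B$.

Choose finitely many such pairs $(B_i,g_i)$, $1\le i\le l$, so that the sets $\{\Re g_i>1\}$ cover $\partial D_a$. Take smooth functions $\theta_i\ge0$ with compact support in $\{\Re g_i>1\}$ such that $\sum\theta_i\le1$, with equality near $\partial D_a$. Put
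\[ D^i=\big\{\tau_{a'}+(\theta_1+\dots+\theta_i)(\tau_{a''}-\tau_{a'})<R\big\}. \]
If $I$ is small, these defining functions are $C^2$-close to $\tau_a$ on any given compact set. Therefore
\[ D_{a'}=D^0\subset D^1\subset\dots\subset D^l=D_{a''} \]
are Stein open subsets of $D^+$, the set $D^{i-1}\cap B_i$ is convex in the coordinates of $B_i$, and $\Re g_i<-1$ on $D^i\setminus B_i$. The cut $(D^i;U,V)$ defined by $g_i$ then satisfies
\[ L\subset U\subset D^{i-1},\qquad U\cap V\subset D^{i-1}\cap B_i. \]
If $f$ is a good map on $D^{i-1}$, then by convexity, $f$ is homotopic on $U\cap V$ to a constant through holomorphic maps. The Mayer-Vietoris axiom gives a holomorphic map $h$ on $D^i$ with $h\sim f$ on $U$, and $h$ is good. After $l$ steps we have a good map on $D_{a''}$. This settles the case $n=0$.

\smallskip
\emph{The inductive step.} Let $n\ge1$, and assume the theorem for $n-1$. Consider the functions
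\[ \ell_1=\Re\big(\mu(1+\cos\pi\varphi_n)\big)-1,\qquad\ell_2=\Re\mu-\tfrac34 \]
on $\C^m\times S$. On $\eps(Y)$ we have $0\le\mu\le1$. At a point of $\eps(Y)$ where $\Re\varphi_n$ is an odd integer, $\cos\pi\varphi_n$ is real and at most $-1$, so $\ell_1\le-1$. Where $\Re\varphi_n$ is an even integer, $\cos\pi\varphi_n\ge1$, so $\ell_1\ge2\ell_2+\frac12$. Thus $\eps(Y)$ misses the closed sets
\[ \{\Re\varphi_n\text{ odd},\ \ell_1\ge-\tfrac1{20}\},\qquad\{\Re\varphi_n\text{ even},\ \ell_1\le\tfrac1{20},\ \ell_2\ge-\tfrac1{20}\}. \]
By Lemma \ref{extend} and Theorem \ref{thick}(2), there is a Stein thickening $Z$ whose image in $\C^m\times S$ misses these two sets, with maps $\Psi$ and $G$ as in Lemma \ref{extend}. For $0<\delta\le\frac1{20}$, define Stein open subsets of $Z$ by
\begin{gather*}
U=\{u<c+\delta,\ \ell_1<\delta\},\qquad V=\{u<c+\delta,\ \ell_1>-\delta\},\\
U_1=U\cap\{\ell_2<\delta\},\qquad U_2=U\cap\{\ell_2>-\delta\}.
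\end{gather*}
Then $(U\cup V;U,V)$ and $(U;U_1,U_2)$ are cuts, and $G$ is defined on $U_1$. The function $\Re\varphi_n$ omits the odd integers on $V$ and the even integers on $U_2$. It is therefore bounded on each component of $V$ and on each component of $U_2$.

By \emph{shrinking} we mean halving $\delta$ and replacing $Z$, using Theorem \ref{thick}(2), by a Stein thickening with a morphism into a prescribed neighbourhood of $e(Y)$ in $Z$. The new sets $U$, $V$, $U_1$, $U_2$ map into the old ones, and we pull back all maps and homotopies constructed so far. Each of the four sets, and each of their intersections, has the form $D=\{v<\delta\}$, where $v$ is the maximum of $u-c$ and some of the functions $\pm\ell_1,\pm\ell_2$. We need two facts.

\smallskip
(A) \emph{Two continuous maps $D\to X$ that are homotopic on $D\cap e(Y)$ become homotopic on $D$ after shrinking.}

Indeed, as $X$ is an absolute neighbourhood retract, they are homotopic on a neighbourhood $O$ of $D\cap e(Y)$ in $D$. Shrink into $O\cup\{v>\delta/2\}$.

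\smallskip
(B) \emph{Let $D$ be $V$, $U\cap V$, $U_2$, or $U_1\cap U_2$. After shrinking, a given continuous map $D\to X$ becomes homotopic to a holomorphic map, and given holomorphic maps $f\simeq g$ on $D$ satisfy $f\sim g$.}

Indeed, $u_D=u+\sigma+1/(\delta-v)$ is a positive continuous psh function on $D$. On each component of $D$, the function
\[ u_D+|\Re\varphi_1|+\dots+|\Re\varphi_{n-1}| \]
is an exhaustion. To see this, consider a closed sublevel set in the component. On it, $u$ and $\Re\varphi_1,\dots,\Re\varphi_n$ are bounded, so $\rho$ is bounded. Since $\sigma$ is bounded too, the set is relatively compact in $Z$. Since $v$ stays away from $\delta$, it is closed in $Z$. Now $u_D$ is bounded on $\{\sigma<2,\ v<\delta/2\}$. The inductive hypothesis with $k=0$ and $k=1$, applied to each component of $D$, gives the two conclusions on this subset. Shrink into $\{\sigma<2\}$.

\smallskip
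We now glue twice, shrinking whenever (A) or (B) is used. By (A), $G\simeq\Psi$ on $U_1$. By (B), there is a holomorphic map $G_2\simeq\Psi$ on $U_2$, and by (B) again, $G\sim G_2$ on $U_1\cap U_2$. The Mayer-Vietoris axiom gives a holomorphic map $G_U:U\to X$ with $G_U\sim G$ on $U_1$.

We must determine the homotopy class of $G_U$. Deform $Y$ into $\Lambda\times S$ by increasing $r$ to $1-|p|^2$, with $p$ and $s$ fixed. This decreases $\mu$ to $0$. For fixed $s$, the function $\ell_1$ is affine in $\mu$ and equals $-1$ at $\mu=0$. So the deformation preserves $e^{-1}(U)$, and it moves this set into $e^{-1}(U_1)$. On the latter set, $G_U\circ e\simeq G\circ e=\Phi$. Hence $G_U\circ e\simeq\Phi$ on all of $e^{-1}(U)$, and by (A), $G_U\simeq\Psi$ on $U$.

By (B), there is a holomorphic map $G_V\simeq\Psi$ on $V$, and by (B) again, $G_U\sim G_V$ on $U\cap V$. The Mayer-Vietoris axiom gives a holomorphic map $F:U\cup V\to X$ with $F\sim G_U$ on $U$, so $F\sim G$ on $U_1$. Since $e(Q\times S')\subset U\cup V$ and $e(\Lambda\times S')\subset U_1$, Lemma \ref{lid} applies to $F\circ e$.
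\end{proof}

\section{Singular sources and two counterexamples}

A singular variety is not a holomorphic retract of a manifold, so the Oka-Grauert property does not pass to singular sources by the usual retraction argument. Thickenings give a short proof that it does pass to them.

\begin{theorem}
If $X$ satisfies the conditions of Theorem \ref{main}, then $\Hol(T,X)\hookrightarrow\Cont(T,X)$ is a weak equivalence for every reduced closed analytic subvariety $T$ of $\C^N$.
\end{theorem}

\begin{proof}
Let $S=\C^N$ and let $\alpha$ be a cell on $T$. Take $Z$, $\Psi$, and $G$ from Lemma \ref{extend}. Shrinking as in (A) above, we may assume that $Z$ is Stein and that $G\simeq\Psi$ on the Stein open set $Z\cap\{\Re\mu<\frac12\}$. By condition (4) of Theorem \ref{main}, there is a holomorphic map $F\simeq\Psi$ on $Z$, and $F\sim G$ on this open set. Apply Lemma \ref{lid} to $F\circ e$.
\end{proof}

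We conclude by showing that neither half of condition (4) can be dropped. Surjectivity alone is known as the basic Oka property or the h-principle \cite{CW}. It holds for every contractible manifold, and contractible manifolds need not be holomorphically contractible \cite{ZL}. Here is a simple example that suffices for our purpose.

\begin{example}
The union of the conic $C=\{zw=1\}$ in $\C^2$ and the disc $\{(z,\bar z):|z|\le1\}$ is a closed, contractible, semialgebraic set. Let $X$ be an open regular neighbourhood of it contained in
\[ \{|zw-1|(1+|z|^2+|w|^2)<2\}. \]
Since $X$ is contractible, $\pi_0\Hol(S,X)\to\pi_0\Cont(S,X)$ is always surjective. Along a holomorphic map $\C^*\to X$, the function $zw-1$ is bounded and hence constant. If the constant is not zero, the map is bounded and hence constant. So every nonconstant map takes values in $C\cong\C^*$. The maps $\C^*\to C$ of degree one thus form a nonempty, proper, open and closed subset of $\Hol(\C^*,X)$, and injectivity fails.
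\end{example}

The second example also shows that unbounded sources are essential in conditions (4), (5), and (6).

\begin{example}
Let
\[ X=\{(z,w)\in\C^*\times\C:\Re w>|z|+|z|^{-1}\}. \]
The projection $X\to\C^*$ is a homotopy equivalence. If $(z_0,w_0)$ and $(z_1,w_1)$ are homotopic holomorphic maps $S\to X$, then $z_1=z_0\exp h$ with $h\in\Hol(S)$. By the convexity of $\cosh$, the maps $(z_0\exp(th),(1-t)w_0+tw_1)$, $0\le t\le1$, take values in $X$. Hence $\pi_0\Hol(S,X)\to\pi_0\Cont(S,X)$ is always injective. It is not surjective for $S=\C^*$: along a holomorphic map $\C^*\to X$, Liouville's theorem forces first $w$ and then $z$ to be constant.

Now let $S$ be a relatively compact, smoothly bounded, strictly pseudoconvex domain in a Stein manifold. Its inclusion into a suitable Stein neighbourhood of $\overline S$ is a homotopy equivalence. By the Oka principle for $\C^*$, every continuous map $S\to\C^*$ is therefore homotopic to a holomorphic function $z$ with $z$ and $1/z$ bounded. Taking $w$ to be a large constant, we see that $\pi_0\Hol(S,X)\to\pi_0\Cont(S,X)$ is bijective. The proof of (4)$\Rightarrow$(5) uses surjectivity only for $S$ itself. So $X$ satisfies the Mayer-Vietoris axiom for every Stein triad $(S;U,V)$ with $S$ of this kind, although it does not have the Oka-Grauert property.
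\end{example}

\end{document}
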